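\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\dint}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hD}{\widehat\Delta}
\newcommand{\ver}{\mathsf{v}}
\newcommand{\fac}{\mathsf{f}}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Sharp intrinsic volume approximation of the ball]{Sharp intrinsic volume approximation of the Euclidean ball by arbitrarily positioned polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

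\begin{abstract}\noindent
The asymptotic best approximation of the unit ball in $\R^n$ by arbitrarily positioned polytopes is determined, up to absolute constants, for every intrinsic volume deviation. For the $j$th deviation the relative error has order $\frac jn(\ln\frac nj+\frac1{\sqrt n})N^{-2/(n-1)}$ with $N$ vertices, and order $\frac jnN^{-2/(n-1)}$ with $N$ facets. The leading constant is $1$ for vertices when $j=o(n)$, and $\ln2$ for facets when $1\ll n-j\ll n$. The main tool is a formula that expresses the deviation as the mean distance from the sphere to the faces of dimension at least $j-1$.
\end{abstract}

\section{Introduction and main results}

Let $K$ be a convex body in $\R^n$ and let $j\in[n]=\{1,\dots,n\}$. By \emph{Kubota's formula}, the $j$th intrinsic volume of $K$ is the mean volume of its $j$-dimensional shadows:
\[
\frac{V_j(K)}{V_j(B_n)}=\int_{\Gr(n,j)}\frac{\vol_j(K|H)}{\vol_j(B_j)}\,\dint\nu_j(H).
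\]
Here $B_n$ is the Euclidean unit ball, $\nu_j$ is the Haar probability measure on the Grassmannian, and $K|H$ is the orthogonal projection of $K$ onto $H$. Besau, Hoehner and Kur \cite{BHK} introduced the \emph{$j$th intrinsic volume deviation}
\[
\Delta_j(K,L)=V_j(K)+V_j(L)-2V_j(K\cap L).
\]
For $j=n$ it is the volume of the symmetric difference, and for $j=n-1$ it is half the surface area deviation. The best approximation of the ball is measured by
\[
\ver_{n,j}(N)=N^{\frac2{n-1}}\inf_{P}\frac{\Delta_j(P,B_n)}{V_j(B_n)},
\]
where $P$ ranges over the polytopes with at most $N$ vertices, in any position. We write $\fac_{n,j}(N)$ for the same quantity with facets in place of vertices.

If the polytope must be inscribed (for vertices) or circumscribed (for facets), the corresponding quantities have order $j$ for large $N$ \cite[Thm.\ 1 i)]{BHK}. Without such a restriction the order is known for the volume. Ludwig, Sch\"utt and Werner \cite{LSW} and Kur \cite{Kur} proved that $\fac_{n,n}$ has order $1$. Recently Gorodzha, Hoehner and Kur \cite{GHK} proved that $\ver_{n,n}$ has order $n^{-1/2}$, which closed the gap between the bounds of B\"or\"oczky \cite{Bor} and of \cite{LSW}. The surface area deviation is studied in \cite{HSW,Kur,GHK}. For general $j$, it was shown in \cite[Thm.\ 1 iii), iv)]{BHK} that, for large $N$,
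\begin{equation}\label{eq:known}
\ver_{n,j}(N)\le C\min\Big\{1,\frac{j\ln n}n\Big\},\qquad \fac_{n,j}(N)\le C\quad\text{if }j\ge n-c_0,
\end{equation}
where $c_0$ is an absolute constant. For the remaining $j$, the facet bound in \cite{BHK} is the one for circumscribed polytopes, $Cj$.

Besau and Hoehner \cite{BH} removed the logarithm in \eqref{eq:known} by passing to a smaller distance $\delta_j\le\Delta_j$, the mean symmetric difference of the $j$-dimensional shadows. Their idea is that the shadows of a random polytope inscribed in the ball are beta polytopes, whose error can be centered by a dilation. It does not apply to $\Delta_j$ as it stands, because projection does not commute with intersection. This leaves the following question about $\Delta_j$ itself.
\begin{quote}
\emph{What are the orders of $\ver_{n,j}$ and $\fac_{n,j}$? In particular, is the logarithm in \eqref{eq:known} needed, and does free position gain a factor of dimension for facets when $j$ is far from $n$?}
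\end{quote}
Our main result answers it for all $n$ and $j$.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that for every $n\ge2$, every $j\in[n]$ and all sufficiently large $N$,
\begin{gather}
c\,\frac jn\Big(\ln\frac nj+\frac1{\sqrt n}\Big)\le\ver_{n,j}(N)\le C\,\frac jn\Big(\ln\frac nj+\frac1{\sqrt n}\Big),\label{eq:mainv}\\
c\,\frac jn\le\fac_{n,j}(N)\le C\,\frac jn.\label{eq:mainf}
\end{gather}
\end{theorem}

In two ranges we also find the leading constant.

\begin{theorem}\label{thm:const}
There is an absolute constant $C$ such that for every $n\ge2$, every $j\in[n]$ and all sufficiently large $N$,
\[
\Big|\frac nj\,\ver_{n,j}(N)-\ln\frac nj\Big|\le C,\qquad
\Big|\frac nj\,\fac_{n,j}(N)-\ln2\Big|\le\frac C{\sqrt{n-j+1}}+C\sqrt{\frac{n-j}n}.
\]
\end{theorem}

The \emph{Wills deviation} is $\Delta_\Sigma=\sum_{j=1}^n\Delta_j$. Put $\widehat W=\sum_{j=1}^njV_j(B_n)$. The upper bound $C\frac{\ln n}n\widehat WN^{-2/(n-1)}$ for $N$ vertices was proved in \cite{BHK}. It turns out to have the right order.

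\begin{corollary}\label{cor:wills}
For $n\ge2$ and all sufficiently large $N$, the quantity $N^{\frac2{n-1}}\inf_P\Delta_\Sigma(P,B_n)/\widehat W$ equals $\frac{\ln n+O(1)}{2n}$ for polytopes with at most $N$ vertices. For polytopes with at most $N$ facets it lies between $\frac cn$ and $\frac Cn$.
\end{corollary}

\begin{remark}
By \cite[Thm.\ 1.1]{BH}, the analogue of $\ver_{n,j}$ for $\delta_j$ is at most $Cj/n$. So the logarithm in \eqref{eq:mainv} is a real difference between $\Delta_j$ and $\delta_j$. For facets, \eqref{eq:mainf} shows that free position gains exactly a factor of order $n$ for every $j$.
\end{remark}

\begin{remark}
We claim no novelty for $j\in\{n-1,n\}$, and the lower bounds for $j=n$ are quoted. The term $n^{-1/2}$ in \eqref{eq:mainv} matters only when $n-j=O(\sqrt n)$. It comes from the fluctuation of $|x|^2$ inside a simplex. This idea is due to \cite{GHK} and underlies Lemmas \ref{lem:simplex} and \ref{lem:Z}. As in \cite{BH,BHK}, the threshold for $N$ depends on $n$, and we do not show that $\ver_{n,j}(N)$ or $\fac_{n,j}(N)$ converges.
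\end{remark}

\subsection{Background and notation}

Throughout, $d=n-1$ and $k=n-j$, and $\omega_n$ is the surface area of $B_n$. The letters $c,C$ and the symbol $O(\cdot)$ refer to absolute constants. The constants in $C(n)$ and $O_n(\cdot)$ may depend on $n$. Set
\[
v_m(K)=\frac{V_m(K)}{V_m(B_n)},\qquad a_m(K)=\frac{v_m(K)-1}m,\qquad\gamma_m(K)=a_m(K)-a_{m+1}(K),
\]
and
\[
\hD_j(K)=\frac{\Delta_j(K,B_n)}{jV_j(B_n)}=a_j(K)-2a_j(K\cap B_n).
\]

For a face $F$ of a polytope $P$, let $N(F)\subset\S^{n-1}$ be the set of outer unit normals of $P$ at $F$. The normalized \emph{support measures} of $P$ are the measures
\[
\Theta_m(P)=\frac1{\omega_n\binom dm}\sum_{\dim F=m}\mathcal H^m|_F\otimes\mathcal H^{d-m}|_{N(F)},\qquad0\le m\le d,
\]
on pairs $(x,u)\in\R^n\times\S^{n-1}$. We always write $s=\langle x,u\rangle$. The following facts are in \cite[Ch.\ 4 and 5]{Sch}. The measure $\Theta_m$ extends to a weakly continuous function of an arbitrary convex body $K$. If two bodies agree in an open set $U$, their support measures agree on $\{x\in U\}$. Finally,
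\[
\int\dint\Theta_m(K)=v_m(K),\qquad\int s\,\dint\Theta_m(K)=v_{m+1}(K).
\]

We call $K$ \emph{$\eps$-round} if $(1-\eps)B_n\subset K\subset(1+\eps)B_n$. In that case $1-\eps\le s\le|x|\le1+\eps$ on the support of $\Theta_m(K)$. We always assume that $\eps$ is small in terms of $n$.

\subsection{Overview}

Section \ref{sec:formula} shows that $\hD_j$ is, to first order, the mean of $\big||x|-1\big|$ over the faces of dimension at least $j-1$. This formula is what makes the method of \cite{BH} available for $\Delta_j$: one has to use the shadows in a whole range of dimensions. Section \ref{sec:lemmas} contains a lower bound for the gaps $\gamma_m$ of a polytope, and the limit laws for the shadows of a random polytope. The main results are proved in Section \ref{sec:proof}, and a moment estimate is left to Appendix \ref{app}.

\section{A formula for the intrinsic volume deviation}\label{sec:formula}

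For a convex body $K$ and $0\le m\le d$, define
\begin{gather*}
H_m=\int\big||x|-1\big|\,\dint\Theta_m,\qquad r_m=\int\frac{|x|^2-1}2\,\dint\Theta_m,\qquad\eta_m=\int(s-1)\,\dint\Theta_m,\\
D_m=\int|x-u|^2\,\dint\Theta_m=2(r_m-\eta_m),\qquad E=\sum_{m=0}^d\Big(H_m+\int|s-1|\,\dint\Theta_m\Big).
\end{gather*}
In formulas such as
\begin{equation}\label{eq:eta}
\eta_m=v_{m+1}-v_m=(m+1)a_{m+1}-ma_m,
\end{equation}
terms with coefficient zero are omitted.

\begin{theorem}\label{thm:skel}
If $K$ is $\eps$-round and $j\in[n]$, then
\[
\hD_j(K)=\frac{1+O_n(\eps)}{k+1}\sum_{m=j-1}^dH_m(K).
\]
If $j\le d$, then also $E(K)\le C(n)\hD_j(K)$.
\end{theorem}

\subsection{Integration by parts on a polytope}

For $(x,u)\in F\times N(F)$, let $x^F$ be the orthogonal projection of $x$ onto the linear subspace parallel to $F$, and let $x^N=x-x^F-su$. The vectors $x^F$, $x^N$ and $u$ are orthogonal. The next lemma is a polytopal version of the classical Minkowski integral formulas; see \cite{BoH} for related identities.

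\begin{lemma}\label{lem:parts}
For a polytope $P$, a $C^1$ function $\phi(x,u)$ on $\R^n\times\R^n$ and $1\le m\le d$,
\[
\int\Big(\phi+\frac{\langle\nabla_x\phi,x^F\rangle}m\Big)\dint\Theta_m=\int\Big(s\phi-\frac{\langle\nabla_u\phi,x^N\rangle}{n-m}\Big)\dint\Theta_{m-1}.
\]
\end{lemma}

\begin{proof}
For an $m$-face $F$ and a facet $G$ of $F$, let $\nu_{F,G}$ be the outer unit normal of $F$ at $G$ in the affine hull of $F$. For fixed $u\in N(F)$, the divergence theorem on $F$ gives
\[
\int_F\big(m\phi+\langle\nabla_x\phi,x^F\rangle\big)=\sum_{G\subset F}\int_G\phi\,\langle x,\nu_{F,G}\rangle.
\]
Now fix an $(m-1)$-face $G$ and $x\in G$. The set $N(G)$ is an $(n-m)$-dimensional spherical polytope. Its facets are the sets $N(F)$ with $F\supset G$, and their outer conormals are $-\nu_{F,G}$. On $N(G)$ the function $u\mapsto\langle x,u\rangle$ has gradient $x^N$ and Laplacian $-(n-m)s$. Hence
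\[
\int_{N(G)}\big((n-m)s\phi-\langle\nabla_u\phi,x^N\rangle\big)=\sum_{F\supset G}\int_{N(F)}\phi\,\langle x,\nu_{F,G}\rangle.
\]
Integrate the first identity over $N(F)$ and the second over $G$, and sum over the faces. The right-hand sides then coincide. It remains to use $m\binom dm=(n-m)\binom d{m-1}$.
\end{proof}

\subsection{First-order identities}

For an $\eps$-round body, write $A\doteq B$ if $|A-B|\le C(n)\eps E$. For a polytope, put
\[
X_m=\int|x^F|^2\,\dint\Theta_m,\qquad Y_m=\int|x^N|^2\,\dint\Theta_m.
\]

\begin{lemma}\label{lem:first}
Let $K$ be $\eps$-round. Then
\begin{gather}
r_m\doteq(n-m)a_{m+1}-(d-m)a_{m+2}\qquad(0\le m\le d),\label{eq:r}\\
a_i\doteq\frac1{n-i+1}\sum_{m=i-1}^dr_m\qquad(i\in[n]),\label{eq:a}
\end{gather}
and $E\le C(n)\sum_mH_m$. The sequences $(r_m)$ and $(\eta_m)$ are nonincreasing up to errors of size $C(n)\eps E$. If $K$ is a polytope, then for $1\le m\le d$,
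\begin{equation}\label{eq:XD}
\frac{X_m}m\doteq(n-m+1)\gamma_m-(d-m)\gamma_{m+1},\qquad D_m\doteq2m\gamma_m+2(d-m)\gamma_{m+1}.
\end{equation}
\end{lemma}

\begin{proof}
By weak continuity we may assume that $K$ is a polytope. Lemma \ref{lem:parts} with $\phi=(|x|^2-1)/2$, and then with $\phi=s-1$, gives
\begin{equation}\label{eq:XY}
X_m\doteq m(r_{m-1}-r_m),\qquad Y_m\doteq(d-m)(\eta_m-\eta_{m+1}).
\end{equation}
These hold for all $0\le m\le d$, because $X_0=Y_d=0$. They imply the monotonicity statements.

Since $|x-u|^2=|x^F|^2+|x^N|^2+(s-1)^2$, we have $2(r_m-\eta_m)\doteq X_m+Y_m$. Therefore
\[
(m+2)r_m\doteq mr_{m-1}+(n-m+1)\eta_m-(d-m)\eta_{m+1}.
\]
By \eqref{eq:eta}, the last two terms add up to
\[
-m(n-m+1)a_m+2(m+1)(n-m)a_{m+1}-(m+2)(d-m)a_{m+2}.
\]
If \eqref{eq:r} holds for $m-1$, or if $m=0$, then $mr_{m-1}\doteq m(n-m+1)a_m-m(n-m)a_{m+1}$. Adding the two expressions proves \eqref{eq:r} by induction. The sum in \eqref{eq:a} then telescopes.

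Rewrite \eqref{eq:r} and \eqref{eq:eta} as $r_m\doteq a_{m+1}+(d-m)\gamma_{m+1}$ and $\eta_m=a_{m+1}-m\gamma_m$. Together with \eqref{eq:XY} and $D_m=2(r_m-\eta_m)$, this gives \eqref{eq:XD}.

Finally, $|s-1|\le\big||x|-1\big|+(|x|-s)$, so $\int|s-1|\,\dint\Theta_m\le2H_m+|\eta_m|$. By \eqref{eq:eta} and \eqref{eq:a}, $|\eta_m|\le C(n)(\sum_lH_l+\eps E)$. For small $\eps$ it follows that $E\le C(n)\sum_lH_l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:skel}]
In polar coordinates, $n\hD_n(K)=\int\big|1-|x|^{-n}\big|\,s\,\dint\Theta_d(K)$. This proves the case $j=n$.

Let $j\le d$. The body $L=K\cap B_n$ is $\eps$-round and agrees with $K$ in the open unit ball. Thus
\[
H_m(L)=\int(1-|x|)_+\,\dint\Theta_m(K)\le H_m(K).
\]
In particular $E(L)\le C(n)E(K)$, so below all errors may be measured by $E=E(K)$. We have $r_m(L)\doteq-H_m(L)$, and hence
\begin{equation}\label{eq:H}
H_m(K)\doteq r_m(K)-2r_m(L).
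\end{equation}
Applying \eqref{eq:a} to $K$ and to $L$, we get
\[
\hD_j(K)\doteq M:=\frac1{k+1}\sum_{m=j-1}^dH_m(K).
\]

It remains to show that $E\le C(n)M$. Call a quantity \emph{controlled} if its absolute value is at most $C(n)(M+\eps E)$. By \eqref{eq:a}, the numbers $a_i(K)$ with $i\ge j$ are controlled. Hence so are the $\eta_m(K)$ with $m\ge j$. For $m<j$ we have $\eta_m(K)\ge\eta_j(K)-C(n)\eps E$, and $\sum_{m<j}\eta_m(K)=ja_j(K)$. So all $\eta_m(K)$ are controlled, and therefore all $a_i(K)$ and all $r_m(K)$ are. Moreover,
\[
0\le-r_m(L)\le-r_d(L)+C(n)\eps E\le H_d(K)+C(n)\eps E.
\]
By \eqref{eq:H}, every $H_m(K)$ is controlled. Thus $E\le C(n)(M+\eps E)$, which gives the claim for small $\eps$.
\end{proof}

\subsection{Polarity}

\begin{lemma}\label{lem:polar}
If $P$ is an $\eps$-round polytope, then $E(P^\circ)=(1+O_n(\eps))E(P)$, and
\[
H_m(P)=(1+O_n(\eps))\int|s-1|\,\dint\Theta_{d-m}(P^\circ),\qquad\gamma_i(P)\doteq\gamma_{n-i}(P^\circ)
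\]
for $0\le m\le d$ and $1\le i\le d$.
\end{lemma}

\begin{proof}
Let $F$ be an $m$-face of $P$, and let $F^*$ be the conjugate $(d-m)$-face of $P^\circ$. The map $(x,u)\mapsto(u/s,x/|x|)$ sends $F\times N(F)$ onto $F^*\times N(F^*)$. It replaces $(|x|,s)$ by $(1/s,1/|x|)$.

The radial projection $F\to N(F^*)$ has Jacobian $p/|x|^{m+1}$, where $p\in[s,|x|]$ is the distance from the origin to the affine hull of $F$. This Jacobian is $1+O_n(\eps)$, and the same holds for $F^*\to N(F)$. So the image of $\Theta_m(P)$ has density $1+O_n(\eps)$ with respect to $\Theta_{d-m}(P^\circ)$. This gives the first two claims, and also $r_m(P)\doteq-\eta_{d-m}(P^\circ)$. By \eqref{eq:a} and \eqref{eq:eta}, $a_i(P)\doteq-a_{n+1-i}(P^\circ)$. The last claim follows.
\end{proof}

\section{Background and lemmas}\label{sec:lemmas}

\subsection{A quadratic function on a simplex}

Let $F$ be a simplex with vertices $z_1,\dots,z_M$, where $M\ge2$, and with centroid $\bar z$. A uniform point of $F$ is $x=\sum\lambda_iz_i$, where $\lambda$ is uniform on the standard simplex. The moments of $\lambda$ are
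\[
\E\prod_i\lambda_i^{p_i}=\frac{(M-1)!\prod_ip_i!}{(M-1+\sum_ip_i)!}.
\]
They give
\begin{equation}\label{eq:var}
\sigma^2(F):=\E|x-\bar z|^2=\frac1{M(M+1)}\sum_i|z_i-\bar z|^2.
\end{equation}
They also show that $\psi_M=\sum_i\lambda_i^2-\frac2{M+1}$ satisfies
\begin{equation}\label{eq:psi}
\E\psi_M=0,\qquad\E\psi_M^2=\frac{4(M-1)}{(M+1)^2(M+2)(M+3)}.
\end{equation}

\begin{lemma}\label{lem:simplex}
With this notation, $\E\big||x|^2-1\big|\ge c\,\sigma^2(F)/\sqrt M$.
\end{lemma}

\begin{proof}
We have $|x|^2=\sum_i\lambda_i|z_i|^2-\frac12\sum_{i\ne l}\lambda_i\lambda_l|z_i-z_l|^2$. By symmetry, $\E\psi_M\lambda_i=0$, and $\E\psi_M\lambda_i\lambda_l=-\E\psi_M^2/(M(M-1))$ for $i\ne l$. Hence
\[
\E\big[\psi_M(|x|^2-1)\big]=\frac{M(M+1)}{M-1}\,\sigma^2(F)\,\E\psi_M^2.
\]
The Cauchy--Schwarz inequality and \eqref{eq:psi} give $\||x|^2-1\|_2\ge c\sigma^2(F)/\sqrt M$. Finally, every polynomial $p$ of degree at most two satisfies $\|p\|_2\le C\|p\|_1$ for the uniform distribution on a convex body of any dimension \cite{CW}.
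\end{proof}

\subsection{Gaps between consecutive intrinsic volumes}

Set
\[
R_N^2=\frac d{d+2}\,(nN)^{-2/d}.
\]
Then $R_N^2\ge cN^{-2/d}$ and $R_N^2=(1+O(\frac{\ln n}n))N^{-2/d}$. For a simplicial polytope, let $T_m=\int\sigma^2(F)\,\dint\Theta_m$. On a face $F$ the vector $x-x^F$ is constant, so
\begin{equation}\label{eq:TXD}
T_m\le X_m\le D_m.
\end{equation}

\begin{lemma}\label{lem:count}
If $P$ is an $\eps$-round simplicial polytope with at most $N$ vertices, then for $1\le m\le d$,
\[
(m+4)T_m+2D_m\ge(1-O_n(\eps))R_N^2.
\]
\end{lemma}

\begin{proof}
We apply the usual covering bound to a parallel body. Let $\tau=m/d$ and $w=\tau x+(1-\tau)u$. The boundary of $\tau P+(1-\tau)B_n$ contains the pieces $\tau F+(1-\tau)N(F)$. So its surface measure is at least $\omega_n\binom dm\tau^m(1-\tau)^{d-m}$ times the image of $\Theta_m$ under $w$. This factor is at least $\omega_n/n$, because $m$ is the mode of the binomial distribution with parameters $d$ and $\tau$.

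The part of a convex surface inside a ball of radius $t$ has area at most $\omega_nt^d$. If $\mathcal V$ is the vertex set of $P$, it follows that $\Theta_m\{\dist(w,\mathcal V)\le t\}\le nNt^d$. With $t_0=(nN)^{-1/d}$, we get
\[
\int\dist(w,\mathcal V)^2\,\dint\Theta_m\ge\int_0^{t_0}2t(v_m-nNt^d)\,\dint t\ge(1-O_n(\eps))R_N^2.
\]
On the other hand, for $x$ in a face $F$, averaging over the vertices of $F$ and using \eqref{eq:var} gives
\[
\dist(w,\mathcal V)^2\le(m+2)\sigma^2(F)+|\bar z-w|^2\le(m+2)\sigma^2(F)+2|\bar z-x|^2+2|x-u|^2.
\]
Integration against $\Theta_m$ completes the proof.
\end{proof}

Call a sequence of polytopes $P_N$, indexed by an infinite set of integers $N$, \emph{admissible} if $P_N\to B_n$ and $E(P_N)=O_n(R_N^2)$. The quantities $a_i,\gamma_i,r_m,H_m,D_m,X_m,T_m$ are then $O_n(R_N^2)$. We pass to a subsequence along which their quotients by $R_N^2$ converge, and we mark the limits with a bar. Every relation $\doteq$ becomes an equality between the limits.

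\begin{proposition}\label{prop:gap}
Let $(P_N)$ be an admissible sequence of simplicial polytopes, where $P_N$ has at most $N$ vertices. Then for $1\le i\le d$ we have $\bar D_i\le2(n+1)\bar\gamma_i$, and
\[
\bar\gamma_i\ge\frac1{2(n+1)(i+6)},\qquad\bar\gamma_i\ge\frac1{ni}\Big(1-\frac Ci-C\sqrt{\frac in}\Big).
\]
\end{proposition}

\begin{proof}
Multiply the first identity in \eqref{eq:XD} by $n-m$ and sum over $m\ge i$. This gives
\begin{equation}\label{eq:tele}
(n-i)(n-i+1)\bar\gamma_i=\sum_{m=i}^d(n-m)\frac{\bar X_m}m.
\end{equation}
So the left-hand side is nonnegative and nonincreasing in $i$. In particular, $(d-i)\bar\gamma_{i+1}\le(n-i+1)\bar\gamma_i$, and \eqref{eq:XD} yields $\bar D_i\le2(n+1)\bar\gamma_i$. By Lemma \ref{lem:count} and \eqref{eq:TXD}, $(i+6)\bar D_i\ge1$. This proves the first lower bound.

For the second one we may assume that $24<i\le n/4$ and $\bar\gamma_i\le\frac1{ni}$. Let $i\le m\le\sqrt{in}$, so that $m\le n/2$. The monotonicity of \eqref{eq:tele} gives $\bar\gamma_m\le4\bar\gamma_i$, and hence $\bar D_m\le12/i$. By Lemma \ref{lem:count}, $\bar X_m\ge(1-\frac{24}i)/(m+4)$. Since $m(m+4)\le(m+2)(m+3)$, it follows from \eqref{eq:tele} that
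\[
n^2\bar\gamma_i\ge(n-\sqrt{in})\Big(1-\frac{24}i\Big)\Big(\frac1{i+2}-\frac1{\sqrt{in}}\Big).
\]
This implies the claim.
\end{proof}

\subsection{Shadows of a random inscribed polytope}

Let $Q_N$ be the convex hull of $N$ independent uniform points of $\S^{n-1}$. Put
\[
\alpha=\frac2d,\qquad t_N=\Big(\frac{\omega_n}{N\vol_d(B_d)}\Big)^{\alpha}=\Big(1+O\Big(\frac{\ln n}n\Big)\Big)N^{-2/d}.
\]
Let $G_l$ denote a gamma random variable with density $y^{l-1}e^{-y}/\Gamma(l)$, so that $\E G_l^\alpha=\Gamma(l+\alpha)/\Gamma(l)$.

Independently of $G_n$, choose $U_1,\dots,U_n\in\S^{d-1}$ with joint density proportional to $\vol_d([U_1,\dots,U_n])^2$. Let $Z$ be a uniform point of the simplex $[U_1,\dots,U_n]$.

\begin{lemma}\label{lem:random}
For every Lipschitz function $\varphi$ and $0\le m\le d$, as $N\to\infty$,
\begin{align*}
\E\int\varphi\Big(\frac{1-s}{t_N}\Big)\dint\Theta_m(Q_N)&\to\E\varphi\big(\tfrac12G_{m+1}^\alpha\big),\\
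\E\int\varphi\Big(\frac{1-|x|}{t_N}\Big)\dint\Theta_d(Q_N)&\to\E\varphi\big(\tfrac12G_n^\alpha(1-|Z|^2)\big).
\end{align*}
\end{lemma}

\begin{proof}
Let $l=m+1$ and let $f$ be continuous. Kubota's formula for area measures \cite[Sec.\ 4.4]{Sch} states that
\[
\int f(s)\,\dint\Theta_m(Q_N)=\frac1{\omega_l}\int_{\Gr(n,l)}\sum_F\vol_m(F)f(s_F)\,\dint\nu_l(H).
\]
Here $F$ runs over the facets of $Q_N|H$, and $s_F$ is the support function of $Q_N$ at the outer unit normal of $F$ in $H$.

We now follow \cite[Sec.\ 4]{BH}. For $l<n$, the shadow $Q_N|H$ is the convex hull of $N$ independent points with density proportional to $(1-|y|^2)^\beta$ on the unit ball of $H$, where $\beta=(n-l-2)/2$ \cite{KTT}. Apply the affine Blaschke--Petkantschin formula to the $l$ vertices of a facet, or its spherical version \cite{Miles} if $l=n$. At height $s$, the integral of the squared facet volume against the densities of the vertices is proportional to $(1-s^2)^{l\beta+(l-1)(l+2)/2}$; see \cite[Lem.\ 4.6]{KTT}. This exponent equals $(ld-2)/2$. Therefore
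\begin{equation}\label{eq:BP}
\E\int f(s)\,\dint\Theta_m(Q_N)=c(n,l)\binom Nl\int_{-1}^1f(s)(1-s^2)^{\frac{ld-2}2}(1-q(s))^{N-l}\,\dint s,
\end{equation}
where $q(s)$ is the probability that a uniform point of $\S^{n-1}$ has first coordinate at least $s$.

Substitute $y=Nq(s)$. The derivative $-q'(s)$ is proportional to $(1-s^2)^{(d-2)/2}$. For fixed $y$, as $N\to\infty$, we have $1-s\sim\frac12t_Ny^\alpha$, and always $1-s\le C(n)t_Ny^\alpha$. By dominated convergence, the first expectation in the lemma tends to
\[
c'(n,l)\int_0^\infty\varphi(\tfrac12y^\alpha)\,y^{l-1}e^{-y}\,\dint y.
\]
Taking $\varphi=1$ and using $\E v_m(Q_N)\to1$ shows that $c'(n,l)=1/\Gamma(l)$.

For $l=n$, the spherical Blaschke--Petkantschin formula also describes the facet. Under $\E\Theta_d(Q_N)$, given $(s,u)$, its vertices are $su+\sqrt{1-s^2}\,U_i$, where $u^\perp$ is identified with $\R^d$. Thus $1-|x|^2=(1-s^2)(1-|Z|^2)$ with $Z$ independent of $s$. The second limit follows in the same way.
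\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:const}}\label{sec:proof}

It suffices to prove the estimates for the lower and upper limits as $N\to\infty$. For $j=n$, the lower bounds in Theorem \ref{thm:main} are $\ver_{n,n}\ge c/\sqrt n$ and $\fac_{n,n}\ge c$. The first is due to \cite{GHK} for $n\ge3$, and for $n=2$ it follows from \cite{Lud}. The second is due to \cite{LSW}. The lower bounds in Theorem \ref{thm:const} are trivial for $j=n$. In Steps 1 and 2 we therefore assume $j\le d$.

\subsection{Step 1: Reduction to the gaps}

Take polytopes $P_N$ with at most $N$ vertices, or with at most $N$ facets, along which the lower limit of $\inf_P\hD_j(P)/R_N^2$ is attained. We may assume that this limit is finite, and we denote it by $\bar\Delta$.

Then $V_j(P_N\cap B_n)$ and $V_j(P_N)$ both tend to $V_j(B_n)$. Since $V_j$ is continuous and strictly monotone on bodies with interior points, we get first $P_N\cap B_n\to B_n$ and then $P_N\to B_n$. After an arbitrarily small perturbation, $P_N$ is simplicial in the vertex case, and $P_N^\circ$ is simplicial in the facet case. By Theorem \ref{thm:skel} and Lemma \ref{lem:polar}, both $(P_N)$ and $(P_N^\circ)$ are admissible. Bars will refer to $(P_N)$. We have
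\begin{equation}\label{eq:barD}
\bar\Delta=\frac1{k+1}\sum_{m=j-1}^d\bar H_m,\qquad|\bar r_m|\le\bar H_m.
\end{equation}

Let $J=j+\lceil k/2\rceil$, so that $n-J+1\ge(k+1)/2$. By \eqref{eq:a}, the difference $\bar a_j-\bar a_J$ is a linear combination of $\bar r_{j-1},\dots,\bar r_d$. Its coefficients are $\frac1{k+1}$ and $\frac1{k+1}-\frac1{n-J+1}$, both of absolute value at most $\frac1{k+1}$. Hence
\begin{equation}\label{eq:reduce}
\bar\Delta\ge\bar a_j-\bar a_J=\sum_{i=j}^{J-1}\bar\gamma_i.
\end{equation}

\subsection{Step 2: The lower bounds}

Consider vertices first. Since $J/j\ge1+\frac k{2j}\ge\sqrt{n/j}$ is all we need of $J$ when $k\le 2j$, and $J/j\ge\frac n{2j}$ always, we have $\ln\frac Jj\ge c\ln\frac nj$ and $\ln\frac Jj\ge\ln\frac nj-\ln2$. By \eqref{eq:reduce} and Proposition \ref{prop:gap},
\begin{equation}\label{eq:lowv}
\bar\Delta\ge\frac cn\ln\frac nj\qquad\text{and}\qquad\bar\Delta\ge\frac1n\Big(\ln\frac nj-C\Big).
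\end{equation}

We also claim that $\bar\Delta\ge cn^{-3/2}$. If $k>\sqrt n$, this follows from \eqref{eq:lowv}, because $\ln\frac nj\ge\frac kn$. Let $k\le\sqrt n$.

Suppose that $\bar D_m\ge\frac14$ for some $m\in\{j,\dots,d\}$. Then $\bar\gamma_m\ge\frac1{8(n+1)}$ by Proposition \ref{prop:gap}. On the other hand, \eqref{eq:a} and \eqref{eq:barD} give $|\bar a_i|\le(k+1)\bar\Delta$ for all $i\ge j$. So $\bar\gamma_m\le2(k+1)\bar\Delta$, and the claim follows.

Otherwise, Lemma \ref{lem:count} gives $\bar T_m\ge\frac1{2(m+4)}$ for all $m\in\{j,\dots,d\}$. Applying Lemma \ref{lem:simplex} to each $m$-face, we get $\bar H_m\ge c\bar T_m/\sqrt{m+1}\ge cn^{-3/2}$ for these $m$. The claim follows from \eqref{eq:barD}.

Now consider facets. By Lemma \ref{lem:polar}, the limit $\bar\gamma_i$ obeys the bounds of Proposition \ref{prop:gap} with $i$ replaced by $n-i$. As $i$ runs from $j$ to $J-1$, the index $n-i$ runs over the integers in $(k/2,k]$. Thus \eqref{eq:reduce} gives
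\[
\bar\Delta\ge\frac cn\qquad\text{and}\qquad\bar\Delta\ge\frac1n\Big(\ln2-\frac Ck-C\sqrt{\frac kn}\Big).
\]
Multiplying by $jR_N^2N^{2/d}$ yields all lower bounds in the two theorems.

\subsection{Step 3: The upper bound for vertices}

As in \cite{LSW,BH}, we dilate the random polytope. For a parameter $\mu>0$, put $\lambda=1+\frac12\mu t_N$. Fix a small $\eps>0$, and let $\mathcal G$ be the event that $\lambda Q_N$ is $\eps$-round. It occurs for large $N$ as soon as each cap in a fixed finite family contains one of the random points. So its complement has probability exponentially small in $N$. It therefore suffices to bound expectations restricted to $\mathcal G$ and then let $\eps\to0$.

Let $P=\lambda Q_N$, with $\mu=\frac{n-1}{n+1}\E G_n^\alpha$, and let $L=P\cap B_n$. The Alexandrov--Fenchel inequality gives $v_j(L)\ge v_n(L)^{j/n}$. On $\mathcal G$ this implies $-a_j(L)\le-(1+O_n(\eps))a_n(L)$. Since also $-a_n(L)\le\hD_n(P)$, Theorem \ref{thm:skel} gives
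\begin{equation}\label{eq:upv}
\hD_j(P)\le a_j(P)-a_n(P)+(1+O_n(\eps))H_d(P).
\end{equation}

We have $ja_j=\sum_{m<j}\eta_m$. By Lemma \ref{lem:random} and the identity $\sum_{l=1}^j\E G_l^\alpha=\frac j{1+\alpha}\E G_{j+1}^\alpha$,
\[
\frac{\E a_j(P)}{t_N}\to\frac\mu2-\frac{\E G_{j+1}^\alpha}{2(1+\alpha)},
\]
in agreement with Affentranger's formula \cite{Aff}. Moreover,
\[
\frac{\E G_{j+1}^\alpha}{\E G_{n+1}^\alpha}=\prod_{l=j+1}^n\Big(1+\frac\alpha l\Big)^{-1}\ge1-\alpha\ln\frac nj,\qquad\E G_{n+1}^\alpha=1+O\Big(\frac{\ln n}n\Big).
\]
Hence the limit of $\E[a_j(P)-a_n(P)]/t_N$ is at most $(1+O(\frac{\ln n}n))\frac1n\ln\frac nj$.

For the last term in \eqref{eq:upv}, Lemma \ref{lem:random} gives
\[
\frac{\E H_d(P)}{t_N}\to\frac12\,\E\big|G_n^\alpha(1-|Z|^2)-\mu\big|\le\frac12\sqrt{\operatorname{Var}G_n^\alpha}+\frac12\,\E G_n^\alpha\,\E\Big||Z|^2-\frac2{n+1}\Big|.
\]
Since $(\ln\Gamma)''\le2/n$ on $[n,\infty)$, we have $\E G_n^{2\alpha}\le e^{2\alpha^2/n}(\E G_n^\alpha)^2$, and so $\operatorname{Var}G_n^\alpha\le Cn^{-3}$. The second term is at most $Cn^{-3/2}$ by Lemma \ref{lem:Z}. Altogether,
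\[
\limsup_{N\to\infty}\ver_{n,j}(N)\le\frac jn\Big[\Big(1+O\Big(\frac{\ln n}n\Big)\Big)\ln\frac nj+\frac C{\sqrt n}\Big].
\]
This gives the upper bounds for vertices in both theorems.

\subsection{Step 4: The upper bound for facets}

On $\mathcal G$, let $P=(\lambda Q_N)^\circ$, which has $N$ facets. We choose $\mu=b^\alpha$ with $0<b\le n$. By Theorem \ref{thm:skel} and Lemma \ref{lem:polar},
\[
\hD_j(P)=\frac{1+O_n(\eps)}{k+1}\sum_{m=0}^k\int|s-1|\,\dint\Theta_m(\lambda Q_N).
\]
So the deviation is determined by the shadows of $Q_N$ of dimensions $1,\dots,k+1$. By Lemma \ref{lem:random},
\[
\limsup_{N\to\infty}\frac{\E[\hD_j(P);\mathcal G]}{t_N}\le\frac{1+O_n(\eps)}{2(k+1)}\sum_{l=1}^{k+1}\E\big|G_l^\alpha-b^\alpha\big|.
\]
We use $|y^\alpha-b^\alpha|\le\alpha\max\{y,b\}^\alpha|\ln(y/b)|$ together with the estimates
\[
\big\|\max\{G_l,b\}^\alpha\big\|_2\le\big\|(G_n+n)^\alpha\big\|_2=1+O\Big(\frac{\ln n}n\Big),\qquad\Big\|\ln\frac{G_l}l\Big\|_2\le\frac C{\sqrt l}.
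\]
By the Cauchy--Schwarz inequality, after letting $\eps\to0$ the upper limit is at most
\begin{equation}\label{eq:upf}
\frac{1+O(\frac{\ln n}n)}n\Big(\frac1{k+1}\sum_{l=1}^{k+1}\Big|\ln\frac lb\Big|+\frac C{\sqrt{k+1}}\Big).
\end{equation}
Take $b=(k+1)/2$. The average in \eqref{eq:upf} is then a Riemann sum for $\int_0^1|\ln2y|\,\dint y=\ln2$, with error $O(\frac{\ln(k+2)}{k+1})$. Therefore
\[
\limsup_{N\to\infty}\fac_{n,j}(N)\le\frac jn\Big(\ln2+\frac C{\sqrt{k+1}}\Big).
\]
Theorems \ref{thm:main} and \ref{thm:const} are proved.\qed

\subsection{Step 5: Summing over all intrinsic volumes}

We now prove Corollary \ref{cor:wills}. Let $p_j=jV_j(B_n)/\widehat W$, so that $\Delta_\Sigma(P,B_n)/\widehat W=\sum_jp_j\hD_j(P)$. Since $V_j(B_n)=\binom nj\vol_n(B_n)/\vol_{n-j}(B_{n-j})$, the ratio $p_{j+1}/p_j$ lies between two absolute multiples of $\sqrt{n-j}/j$. So $p_j$ decays geometrically outside an interval $[c\sqrt n,C\sqrt n]$, and
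\[
\sum_jp_j\ln\frac nj=\frac12\ln n+O(1),\qquad\sum_jp_j\ln\frac{en}{n-j+1}=O(1).
\]
The lower bounds follow by summing those of Theorems \ref{thm:main} and \ref{thm:const}.

For vertices, the random polytope of Step 3 does not depend on $j$, so the bounds on the expectations can be summed. For facets, take $b=n$ in Step 4 for all $j$. Then \eqref{eq:upf} is at most $\frac Cn\ln\frac{en}{n-j+1}$, and we sum again.\qed

\appendix

\section{The distance of \texorpdfstring{$Z$}{Z} from the origin}\label{app}

\begin{lemma}\label{lem:Z}
The random point $Z$ of Lemma \ref{lem:random} satisfies $\E\big(|Z|^2-\frac2{n+1}\big)^2\le Cn^{-3}$.
\end{lemma}

\begin{proof}
Since $|Z|\le1$, we may assume $n\ge4$. Write $Z=\sum_a\lambda_aU_a$ and $g_{ab}=\langle U_a,U_b\rangle$. Then
\[
|Z|^2-\frac2{n+1}=\psi_n+\sum_{a\ne b}\lambda_a\lambda_bg_{ab},
\]
and $\E\psi_n^2\le4n^{-3}$ by \eqref{eq:psi}. The vector $\lambda$ is exchangeable and independent of the $U_a$, and its mixed moments of order four are at most $Cn^{-4}$. So it suffices to show that the sums over distinct indices
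\[
S_2=\sum\E g_{ab}^2,\qquad S_3=\sum\E g_{ab}g_{ac},\qquad S_4=\sum\E g_{ab}g_{ce}
\]
are $O(n)$.

The function $\mathcal K(u,u')=1+d\langle u,u'\rangle$ is the kernel of the orthogonal projection onto the $n$-dimensional space of affine functions in $L^2(\S^{d-1})$, with the uniform probability measure. The density of $(U_1,\dots,U_n)$ is $\frac1{n!}\det[\mathcal K(u_a,u_b)]$. So the $U_a$ form a determinantal process \cite{HKPV}. That is, $S_p$ is the integral of the corresponding product of two inner products against $\det[\mathcal K(u_a,u_b)]_{a,b\le p}$, with $u_1,\dots,u_p$ independent and uniform.

Expand the determinant as a sum over permutations. A fixed point contributes the constant $n$. For $a\ne b$, the $L^6$ norm of $\mathcal K(u_a,u_b)$ is at most $C\sqrt n$, and that of $\langle u_a,u_b\rangle$ is at most $C/\sqrt n$. By H\"older's inequality, a permutation with $h$ fixed points contributes at most $Cn^{(p+h)/2-1}$.

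If a fixed index occurs only once in the two inner products, the integrand is odd in that variable and the term vanishes. Hence only terms with $h\le2$ remain for $p=2$, with $h\le1$ for $p=3$, and with $h=0$ for $p=4$. In all cases $p+h\le4$, so each term is $O(n)$.
\end{proof}

\end{document}
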